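\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{proclaim}[1]{\par\medskip\noindent{\bf #1.}\it}{\par\smallskip}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\newcommand{\reg}{{\mathrm{reg}}}

\begin{document}

\title[Lifts of diffeomorphisms and Lagrange's theorem]
{Lifting holomorphic diffeomorphisms of orbit spaces by Lagrange's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kriegl, Losik, and Michor showed that a holomorphic diffeomorphism between
orbit spaces of finite complex linear groups lifts to the representation
spaces if it respects the principal strata and the reflection divisors.
We give a short proof of the global and the local form of this theorem.
The obstruction to lifting around a reflection hyperplane is an $r$-th
power in a group of order $r$, so it vanishes. The same argument lifts
homeomorphisms.
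\end{abstract}

\maketitle

\section*{1. Introduction}

Let $G\subset GL(V)$ and $G'\subset GL(V')$ be finite groups acting on
finite dimensional complex vector spaces. A holomorphic diffeomorphism
$V\to V'$ which is equivariant over an isomorphism $G\to G'$ induces a
holomorphic diffeomorphism $f:V/G\to V'/G'$. This map respects the
principal strata, which consist of the free orbits. It also respects the
reflection divisors, which record the reflection hyperplanes and the orders
of their pointwise stabilizers. The lifting theorem of Kriegl, Losik, and
Michor \cite[5.4]{KLM} says that every $f$ with these two properties arises
in this way. It has a local version, from which they derive their
characterization of complex orbifolds.

For groups without complex reflections the theorem goes back to Gottschling
\cite{Go} and Prill \cite{Pr}, see also \cite[Section 2]{KR}, and for Weyl
groups to Lyashko \cite{Ly}. We know of three proofs in general. The first
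proof in \cite{KLM} determines which connections on the principal stratum
lift, transports the flat connection by $f$, and shows that the result is
complete. The second one treats reflection groups by results on their braid
groups \cite{BMR}. It then passes to a general group by dividing by its
reflection subgroup and linearizing the action on the quotient, which is
smooth by Chevalley's theorem. The third and shortest proof was sketched by
Schwarz \cite[Theorem 3.1]{Sch}. Near a general point of a reflection
hyperplane he brings both quotient maps into normal form by the slice
theorem, factors a component of $f$, and extracts a root to get local lifts.
These allow analytic continuation across the hyperplanes. The continuation
is single valued outside a set of codimension $2$, over which it is finally
extended.

The aim of this note is to show that no local study of $f$ is needed. A small
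circle around a reflection hyperplane of order $r$ becomes, in $V/G$ and hence
in $V'/G'$, a loop traversed $r$ times. The monodromy of that loop lies in an
isotropy group of order $r$. So the monodromy of the circle is trivial by
Lagrange's theorem, and the lift exists on the regular set by the lifting
criterion for coverings. This replaces the normal forms, the roots, and the
continuation across hyperplanes in Schwarz's proof. It treats all finite
groups, and the global and local statements, at once, see 3.1. Holomorphy
enters only at the end, through Riemann's extension theorem, and so the proof
also applies to homeomorphisms, see 3.2.

The frame of the argument is not new. Lifting on the regular set and extending
by Riemann's theorem is the plan of the second proof in
\cite[5.5--5.7]{KLM}, which follows \cite{Ly}, and we invert the lift as in
\cite{KLM} and \cite{Sch}. That a circle around a hyperplane projects to an
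$r$-th power is familiar from braid groups \cite{BMR} and from orbifold
fundamental groups \cite{Th}. What we add is the use of the order of the
isotropy group in the target. Because of it we need not know what $f$ does
to the loop, nor anything about the fundamental groups of the principal
strata.

Section 2 contains notation and one standard general position lemma, which we
prove for completeness. In Section 4 we deduce the applications
\cite[5.3, 6.6]{KLM} to tensor fields, connections, and orbifolds. The
coordinate criteria \cite[3.7, 4.2]{KLM} are neither used nor reproved here.

\section*{2. Preliminaries}

\subsection*{2.1. Orbit spaces}
Let $\sigma:V\to Z=V/G$ be the quotient map; it is open. A function $h$ on an
open subset of $Z$ is \emph{holomorphic} if $h\circ\sigma$ is holomorphic, and
a continuous map is holomorphic if it pulls back holomorphic functions to
holomorphic functions. For $B\subset V$ let $B_\reg$ be the set of
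\emph{regular} points $v\in B$, those with trivial isotropy group $G_v$. The
\emph{principal stratum} is $Z_0=\sigma(V_\reg)$. Objects belonging to
$G'\subset GL(V')$ carry a prime.

Fix an invariant Hermitian inner product. An open ball $W$ centered at $v$ is
\emph{small} if $gW\cap W=\emptyset$ for all $g\notin G_v$. Then
$\sigma^{-1}(\sigma(W))$ is a disjoint union of translates of $W$, and
$G_u\subset G_v$ for $u\in W$. Small balls at regular points show that
$\sigma:V_\reg\to Z_0$ is a locally biholomorphic normal covering with
group $G$.

We use two textbook theorems.
\begin{itemize}
\item \emph{The lifting criterion} \cite[1.33, 1.34]{Ha}. A continuous map
$\varphi$ from a connected manifold $M$ to the base of a normal covering lifts
if and only if $\varphi\circ c$ has a closed lift for every loop $c$ in $M$.
The classes of the loops with this property form a normal subgroup of
$\pi_1(M)$. Two lifts of $\varphi$ differ by a deck transformation.
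\item \emph{Riemann's extension theorem} \cite[I.C]{GR}. Let $B\subset V$ be
open and let $A$ be a finite union of proper complex subspaces of $V$.
A holomorphic function on $B\setminus A$ which is bounded near each point of
$B$ extends holomorphically to $B$.
\end{itemize}

\subsection*{2.2. Mirrors and the reflection divisor}
A \emph{mirror} is a hyperplane $H\subset V$ whose pointwise stabilizer $G_H$
has order $e_H>1$. The group $G_H$ acts faithfully on the line $H^\perp$,
hence as the group of all $e_H$-th roots of unity. A point $v\in H$ is
\emph{simple} if $G_v=G_H$. The other points of $H$ lie in finitely many
proper subspaces of $H$, so the simple ones are dense in $H$.

The \emph{reflection divisor} $D_Z$ is the sum of the distinct hypersurfaces
$\sigma(H)$, taken with the coefficients $e_H$. Let $S_r$ be the union of
those with coefficient $r$. A homeomorphism $f:U\to U'$ between open subsets
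of $Z$ and $Z'$ \emph{respects the principal strata and the reflection
divisors} if
\begin{equation}\tag{$*$}
f(U\cap Z_0)=U'\cap Z_0',\qquad f(U\cap S_r)=U'\cap S'_r\quad
\text{for all }r\ge2 .
\end{equation}
In \cite{KLM} the divisors are restricted to the union of the strata of
codimension at most $1$. Their hypothesis gives $(*)$ by taking closures.

\subsection*{2.3. Meridians}
Let $B\subset V$ be nonempty, open, and convex. Let $W\subset B$ be a small
ball at a simple point $v$ of a mirror $H$. Then $W_\reg=W\setminus H$, and
this set retracts by deformation onto a punctured disk in $v+H^\perp$. So the
circles
$$
c(t)=u+e^{2\pi it}w\qquad(0\le t\le1,\quad u\in H,\quad 0\ne w\in H^\perp)
$$
contained in $W$ are all freely homotopic in $W_\reg$, and each of them
generates $\pi_1(W_\reg)$. We call them \emph{meridians}.

\begin{proclaim}{Lemma}
The set $B_\reg$ is connected, and its fundamental group is normally generated
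by meridians.
\end{proclaim}

\begin{demo}{Proof}
The complement of $V_\reg$ is the union of the fixed spaces $L=V^K$ of the
nontrivial subgroups $K\subset G$. Given finitely many points
$p_i\in B_\reg$, choose $q\in B$ outside the following finitely many proper
real subspaces:
$$
L+\mathbb Rp_i\quad\text{for all }L,\qquad
L+\mathbb Rp_i+\mathbb Rp_j\quad\text{for }
\operatorname{codim}_{\mathbb C}L\ge2 .
$$
The segments $[q,p_i]$ lie in $B_\reg$, so this set is connected.

Any loop in $B_\reg$ is homotopic to a polygon. Take its vertices as the $p_i$,
and fill it by the triangles $(q,p_i,p_{i+1})$, parametrized by the standard
simplex. By the choice of $q$ they miss each $L$ of codimension at least $2$.
Each triangle meets a mirror $H$ for at most one parameter value, since $q$
and $p_i$ give a real basis of $V/H$. Thus the polygon bounds a map of a disk
into $B$ whose values are regular except at finitely many interior points,
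where they are simple. So it is a product of conjugates of small loops around
these points, and each of those is homotopic to a power of a meridian.
\qed\end{demo}

\section*{3. Lifts of diffeomorphisms}

\begin{proclaim}{3.1. Theorem}
Let $f:U\to U'$ be a holomorphic diffeomorphism between open subsets of
$Z=V/G$ and $Z'=V'/G'$ which respects the principal strata and the reflection
divisors. Let $B\subset\sigma^{-1}(U)$ be nonempty, open, and convex.

Then there is a holomorphic map $F:B\to V'$ with
$\sigma'\circ F=f\circ\sigma$. It is unique up to composition with an element
of $G'$, and it is locally biholomorphic.

If $B=\sigma^{-1}(U)$ and $B'=\sigma'^{-1}(U')$ is also convex, then $F$ is a
holomorphic diffeomorphism $B\to B'$, equivariant over an isomorphism
$G\to G'$.
\end{proclaim}

The global part of \cite[5.4]{KLM} is the case $B=V$, $B'=V'$. The local part
is the case where $B$ is a ball centered at $0$ and $U=\sigma(B)$.

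\begin{demo}{Proof}
Put $\varphi=f\circ\sigma:B\to Z'$. It maps $B_\reg$ into $Z_0'$.

\emph{The image of a meridian has a closed lift.}
Let $H$ and $W$ be as in 2.3, and put $r=e_H$. By $(*)$ the open set
$\varphi(W)$ meets $S'_r$. Since simple points are dense in each mirror, there
are $u\in W$ and $u'\in V'$ with $\varphi(u)=\sigma'(u')$ and $|G'_{u'}|=r$.
The point $u$ is not regular, so $u\in H$. Let $W'$ be a small ball at $u'$.
Up to free homotopy, the meridian in $W$ is $c(t)=u+e^{2\pi it}w$, with $w$ so
short that $\varphi\circ c$ lies in $\sigma'(W')$.

The points $c(t)$ and $c(t+1/r)$ are in the same $G_H$-orbit. Hence
$\varphi\circ c=\gamma^r$ for a loop $\gamma$ in $\sigma'(W')\cap Z_0'$.
A lift of $\gamma$ which starts at a point $x\in W'$ stays in $W'$, so it ends
at $hx$ for some $h\in G'_{u'}$. Then the lift of $\gamma^r$ starting at $x$
ends at $h^rx$, and $h^r=1$ by Lagrange's theorem.

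\emph{Existence and uniqueness.}
By Lemma 2.3 and the lifting criterion, $\varphi$ has a lift
$F:B_\reg\to V'_\reg$, unique up to $G'$. It is holomorphic since $\sigma'$ is
locally biholomorphic on $V'_\reg$. The norm of $V'$ induces a continuous
function $\nu$ on $Z'$, and $|F|=\nu\circ\varphi$ is bounded near each point
of $B$. By Riemann's theorem $F$ extends holomorphically to $B$, and
$\sigma'\circ F=\varphi$ by continuity.

\emph{Invertibility.}
In the last case of the theorem let $F':B'\to B$ be a lift of $f^{-1}$. Then
$F'\circ F$ and $F\circ F'$ lift identity maps, so by uniqueness they are
elements of $G$ and $G'$. Thus $F$ is biholomorphic. For the same reason
$FGF^{-1}\subset G'$ and $F^{-1}G'F\subset G$, which is the equivariance.
In general, for $v\in B$, lift $f^{-1}$ on a ball around $F(v)$ and arrange
$F'(F(v))=v$ by an element of $G$. The same argument, applied to germs, shows
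that $F$ is biholomorphic near $v$.
\qed\end{demo}

\subsection*{3.2. Remarks}
(1) The conditions $(*)$ are necessary. A holomorphic diffeomorphism
$V\to V'$ which is equivariant over an isomorphism $a:G\to G'$ maps each fixed
space $V^K$ onto $(V')^{a(K)}$. So it preserves the regular points, the
mirrors, and the numbers $e_H$.

(2) A homeomorphism $f$ satisfying $(*)$ has a continuous lift on $B$. The
construction of $F$ on $B_\reg$ used no holomorphy, so only the extension to a
point $v\in B$ needs an argument. Take disjoint balls of an arbitrarily small
radius around the points of $\sigma'^{-1}(\varphi(v))$. If $W$ is a
sufficiently small ball at $v$, then $F(W_\reg)$ lies in their union, and
hence in one of them since $W_\reg$ is connected. So $F$ has a limit at each
$v$, and these limits form a continuous extension. The last paragraph of the
proof now shows that a homeomorphism $Z\to Z'$ satisfying $(*)$ lifts to an
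equivariant homeomorphism $V\to V'$.

\section*{4. Tensor fields, connections, and complex orbifolds}

An invariant holomorphic tensor field or connection $P$ on $\sigma^{-1}(U)$
induces an object $\sigma_*P$ of the same kind on $U\cap Z_0$. The next
statement is a step in the first proof of the lifting theorem in
\cite[5.3]{KLM}. Here it is a consequence.

\begin{proclaim}{4.1. Corollary}
Let $f:U\to U'$ be as in Theorem 3.1, and let $P$ be a $G$-invariant
holomorphic tensor field or connection on $\sigma^{-1}(U)$. Then
$f_*\sigma_*P=\sigma'_*P'$ for a unique $G'$-invariant holomorphic tensor
field or connection $P'$ on $\sigma'^{-1}(U')$.
\end{proclaim}

\begin{demo}{Proof}
At the regular points we must take $P'=\sigma'^*f_*\sigma_*P$, which is
invariant. On any ball in $\sigma'^{-1}(U')$ it is extended by the pullback of
$P$ under a locally biholomorphic lift of $f^{-1}$. Since regular points are
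dense, these extensions fit together and the result is invariant.
\qed\end{demo}

\subsection*{4.2. Complex orbifolds}
As in \cite[6.1, 6.3]{KLM}, a chart of a complex orbifold $X$ consists of a
ball $B\subset V$ centered at $0$, a finite unitary group $G$, and a map
$\psi:B\to X$ which identifies $B/G$ with an open subset of $X$. Two charts are
compatible if, whenever $\psi(v)=\psi'(v')$, there is a biholomorphic germ $F$
with $F(v)=v'$ and $\psi'\circ F=\psi$. An atlas of compatible charts carries
the objects of 2.1 and 2.2 over to $X$. This gives the sheaf $\mathfrak F_X$ of
holomorphic functions, the principal stratum $X_0$, and the reflection divisor
$D_X$. We recover \cite[6.6]{KLM}.

\begin{proclaim}{Corollary}
Two complex orbifold atlases on $X$ with the same $\mathfrak F_X$, $X_0$, and
$D_X$ are compatible, and so define the same orbifold.
\end{proclaim}

\begin{demo}{Proof}
Take one chart from each atlas, and points with $\psi(v)=\psi'(v')$. Read in
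these charts, the identity of $X$ is a map $f$ as in Theorem 3.1. Lift it on a
ball around $v$, and compose with an element of $G'$ to obtain $F(v)=v'$.
\qed\end{demo}

\end{document}
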